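# Linear arrangement above the number of edges in time $2^{O(\sqrt k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutin, Rafiey, Szeider and Yeo showed how to decide in time $O(n+m+5.88^k)$ whether a graph with $n$ vertices and $m$ edges has a linear arrangement of cost at most $m+k$. We give a deterministic algorithm with running time $O(n+m+58^{\sqrt k})$, and a polynomial-space algorithm with running time $O(n+m)+2^{O(\sqrt k)}$. In particular, the existence of an arrangement of cost at most $m+\log^2 m$ can be decided in polynomial time, which answers a question of those authors. We also reduce 3-SAT with $s$ clauses to instances with $k=O(s^2)$. Hence the exponent $1/2$ is optimal under the Satisfiability Hypothesis.

## 1. Introduction

All graphs are simple and undirected. A *linear arrangement* of a graph $G=(V,E)$ with $n$ vertices and $m$ edges is a bijection $\alpha:V\to\{1,\dots,n\}$. Its cost is
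$$\operatorname{cost}(\alpha)=\sum_{uv\in E}|\alpha(u)-\alpha(v)|.$$
The minimum cost is denoted by $\operatorname{ola}(G)$, and computing it is NP-hard [7]. Every edge has length at least 1, so we put $\operatorname{ola}^+(G)=\operatorname{ola}(G)-m$. We study the problem of deciding whether $\operatorname{ola}^+(G)\le k$.

### Previous results

Answering a question of Fernau, Gutin, Rafiey, Szeider and Yeo [10] solved this problem in time $O(n+m+5.88^k)$. They also gave a kernel with $5k+2$ vertices for connected graphs. To our knowledge, their running time is the best previously known. It is the bound recorded in the survey of Gutin and Mnich [9], whose Open Problem 1 asks for a faster algorithm. The paper [10] ends by asking for the complexity of deciding whether $\operatorname{ola}(G)\le m+\log^2 m$.

Fernau [4] gave search-tree algorithms parameterized by the total cost. In terms of $n$, the problem can be solved in time $2^nn^{O(1)}$, or in time $4^nn^{O(1)}$ and polynomial space [3].

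For lower bounds, Bliznets, Cygan, Komosa, Mach and Pilipczuk [2] used PCPs to reduce 3-SAT with $s$ clauses to dense instances with $s\log^{O(1)}s$ vertices. The costs of these instances are roughly $s^3$, so the reduction gives evidence only against running times $2^{O(k^{1/3-\varepsilon})}n^{O(1)}$. A second reduction in [2] yields the exponent $1/2$ for multigraphs, but it starts from a separate hypothesis on the hardness of approximating Minimum Bisection.

### New results

**Theorem 1.** Given a graph $G$ and an integer $k\ge0$, one can deterministically decide whether $\operatorname{ola}(G)\le m+k$, and if so find an optimal arrangement,

- **(a)** in time $O(n+m+58^{\sqrt k})$;
- **(b)** in time $O(n+m)+2^{O(\sqrt k)}$ and polynomial space.

**Theorem 2.** Given a 3-CNF formula $\varphi$ with $s$ clauses, one can compute in polynomial time a connected graph $G$ with $O(s)$ vertices and an integer $K$, with $|E(G)|\le K=O(s^2)$, such that $\varphi$ is satisfiable if and only if $\operatorname{ola}(G)\le K$.

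Both theorems are unconditional. To derive lower bounds we use the *Satisfiability Hypothesis* (SH) of Stearns and Hunt [13]. In an equivalent form [12], it says that for no $\varepsilon>0$ can 3-SAT with $s$ clauses be decided in time $2^{O(s^{1-\varepsilon})}$. SH is weaker than the Exponential Time Hypothesis, and it is consistent with the recently announced refutations of the latter; see [12].

**Corollary 3.**

1. Under SH, for no $\varepsilon>0$ can $\operatorname{ola}(G)\le m+k$ be decided in time $2^{O(k^{1/2-\varepsilon})}n^{O(1)}$.
2. For a fixed rational $c>0$, consider the problem of deciding whether $\operatorname{ola}(G)\le m+\lceil\log_2m\rceil^c$. If $c\le2$, it is solvable in polynomial time, and an optimal arrangement is found for yes-instances. If $c>2$, it is not solvable in polynomial time unless SH fails.

### Method

The algorithm of [10] lists all arrangements of a spanning tree that have small cost. There can be $2^{\Omega(k)}$ of them. We show that together they have only $2^{O(\sqrt k)}$ distinct prefix sets.

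Describing a prefix by the tree edges that leave it would lose a factor $\log k$ in the exponent, which is too much for Corollary 3(2). We instead describe a prefix through a sequence of other prefixes that close in on it from both sides.

The remaining algorithmic ingredients are known: the kernel of [10], dynamic programming over subsets [1, 11], and its divide-and-conquer variant [8, 3]. Restricting a dynamic program to a subexponential family of states is a strategy used by Fomin and Villanger [6] and, for layouts of semi-complete digraphs, by Fomin and Pilipczuk [5].

Our reduction uses the idea of Garey, Johnson and Stockmeyer [7] that the non-edges of a nearly complete graph prefer to be long. As in [7, 2], a central structure separates the two sides of a bipartition. Ours is a chain of $\Theta(\sqrt s)$ near-cliques of size $\Theta(\sqrt s)$, whose cost is only $O(s^2)$ and can be analysed exactly.

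## 2. Preliminaries

### Reduction to small connected graphs

We use the following published result.

**Theorem 4** (Gutin, Rafiey, Szeider and Yeo [10, Section 2]). Given a connected graph $G$ and an integer $k\ge1$, in time $O(n+m)$ one can either conclude that $\operatorname{ola}^+(G)>k$, or compute a connected graph $G'$ with at most $\min\{n,5k+2\}$ vertices such that $\operatorname{ola}^+(G)\le k$ if and only if $\operatorname{ola}^+(G')\le k$. If these inequalities hold, then $\operatorname{ola}^+(G)=\operatorname{ola}^+(G')$, and an optimal arrangement of $G'$ can be turned into an optimal arrangement of $G$ in time $O(n+m)$.

The function $\operatorname{ola}^+$ is additive over components: placing the components one after another, each in its old internal order, lengthens no edge. A connected graph has $\operatorname{ola}^+=0$ exactly when it is a path, possibly a single vertex.

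We therefore set aside the components that are paths, and reject if more than $k$ components remain. This settles the case $k=0$. Otherwise we apply Theorem 4 to each remaining component, solve the resulting instances with parameter $k$, and add up the optimal values. Apart from $O(n+m)$ time, this requires solving at most $k$ small instances.

**For the rest of Section 2, and in Sections 3 and 4, we assume that $G$ is connected, $k\ge1$ and $n\le5k+2$.**

### Prefixes and their encoding

Call an arrangement *cheap* if its cost is at most $m+k$. For an arrangement $\alpha$ and a real number $y$, define the *prefix*
$$S(y)=\{v:\alpha(v)\le y\}.$$
Let $\partial(S)$ be the number of edges with exactly one end in $S$. An edge of length $\ell$ leaves exactly $\ell$ of the sets $S(1),\dots,S(n)$, so
$$\operatorname{cost}(\alpha)=\sum_{i=1}^n\partial(S(i)).\tag{1}$$

Fix a spanning tree $T$ of $G$ with a root $\rho$. For $S\subseteq V$, define $D(S)\subseteq V$ as follows. A vertex $v\ne\rho$ is in $D(S)$ if exactly one of $v$ and its parent is in $S$. The root is in $D(S)$ if it is in $S$.

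**Lemma 5.** Let $A\subseteq B\subseteq V$. The map $S\mapsto D(S)\cap(B\setminus A)$ is a bijection from $\{S:A\subseteq S\subseteq B\}$ to the family of all subsets of $B\setminus A$. Its inverse can be computed in time $O(n)$.

*Proof.* Given $Z\subseteq B\setminus A$, decide membership in $S$ from the root downwards. Vertices of $A$ must be in $S$, and vertices outside $B$ must not be. For $v\in B\setminus A$, once its parent (if any) has been decided, exactly one choice for $v$ satisfies $v\in D(S)\Leftrightarrow v\in Z$. ∎

**Lemma 6.** For a cheap arrangement, put $\eta(y)=\max\{0,|D(S(y))|-2\}$. Then
$$\int_{-\infty}^{\infty}\eta(y)\,dy=\sum_{i\in\mathbb Z}\eta(i)\le k.$$

*Proof.* The function $\eta$ is constant on each interval $[i,i+1)$ and vanishes outside $[1,n)$. For $1\le i<n$, let $\tau_i$ be the number of edges of $T$ that leave $S(i)$. Then $\tau_i\ge1$ and $|D(S(i))|\le\tau_i+1$, so $\eta(i)\le\tau_i-1$. By (1) applied to $T$,
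$$\sum_{i=1}^{n-1}(\tau_i-1)=\sum_{uv\in E(T)}\bigl(|\alpha(u)-\alpha(v)|-1\bigr)\le\operatorname{cost}(\alpha)-m\le k.\qquad∎$$

## 3. The main algorithm

Let $J$ be the least even integer with $3^{J-2}\ge n$. A *bracketing* is a sequence of vertex sets
$$X_{J+1}=\emptyset,\quad X_J=V,\quad X_{J-1},\ \dots,\ X_i\qquad(0\le i\le J)$$
in which each $X_j$ with $j<J$ contains the smaller of $X_{j+1},X_{j+2}$ and is contained in the larger. This makes sense because, by induction, consecutive sets are comparable under inclusion. The bracketing is *complete* if $i=0$.

For $i\le j<J$, put
$$W_j=X_{j+1}\,\triangle\,X_{j+2},\qquad w_j=|W_j|,\qquad d_j=|D(X_j)\cap W_j|.$$
The *weight* of the bracketing is $\prod_{j=i}^{J-1}\binom{w_j}{d_j}$.

We show that there are few bracketings of small weight, and that every prefix of a cheap arrangement is the last set of such a bracketing.

**Lemma 7.** For every integer $\Lambda\ge1$, at most $(J+1)(n+1)^J\Lambda$ bracketings have weight at most $\Lambda$. They can be listed in time polynomial in $n+\log\Lambda$ per bracketing.

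*Proof.* Consider the extensions of an incomplete bracketing by one set $X_j$. The value $w_j$ is already determined. By Lemma 5, for each $d\in\{0,\dots,w_j\}$ there are exactly $\binom{w_j}{d}$ extensions with $d_j=d$, and each of them multiplies the weight by $\binom{w_j}{d}$. So the reciprocal weights of the extensions sum to $w_j+1\le n+1$ times the reciprocal weight of the original bracketing.

By induction, the reciprocal weights of all bracketings that end at index $i$ sum to at most $(n+1)^{J-i}$. Hence at most $(n+1)^{J-i}\Lambda$ of them have weight at most $\Lambda$.

Weights do not decrease under extension, so we can list these bracketings by depth-first search. At each step we take only those $d$ that keep the weight at most $\Lambda$, list the $d$-element subsets of $W_j$, and decode them by Lemma 5. ∎

Put
$$\gamma=\frac{\pi\sqrt2}{\ln3}=4.044\ldots,\qquad\text{so that } e^\gamma<57.5.$$

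**Lemma 8.** Every prefix of a cheap arrangement is the last set of a complete bracketing of weight at most $(2n^2)^Je^{\gamma\sqrt k}$.

*Proof.* Let the prefix be $S(p)$, where $p\in\{0,\dots,n\}$. Choose $x$ uniformly at random from $(0,2)$. For $0\le j\le J+1$, set
$$r_j=3^{j-x},\qquad y_j=p+(-1)^jr_j,\qquad X_j=S(y_j).$$
Since $r_J>n$ and $J$ is even, we have $X_J=V$ and $X_{J+1}=\emptyset$. Since $0<r_0<1$, we have $X_0=S(p)$. Each $y_j$ with $j<J$ lies between $y_{j+1}$ and $y_{j+2}$. So these sets form a complete bracketing. Moreover $|y_{j+1}-y_{j+2}|=12r_j$, and therefore
$$w_j\le12r_j+1,\qquad d_j\le\eta(y_j)+2.$$

We first bound a single factor of the weight. Let $\beta=\pi\sqrt{2/k}$. Fix $j<J$, and put $z=e^{-\beta r_j}\le1$ and $d'=\max\{0,d_j-2\}\le\eta(y_j)$. We have $\binom wd\le n\binom w{d-1}$ for $1\le d\le w\le n$, and $\binom wdz^d\le(1+z)^w$. Thus
$$\binom{w_j}{d_j}\le n^2\binom{w_j}{d'}\le n^2(1+z)^{w_j}z^{-d'}\le2n^2(1+z)^{12r_j}z^{-\eta(y_j)}.$$
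Taking logarithms gives
$$\ln\binom{w_j}{d_j}\le\ln(2n^2)+12r_j\ln\bigl(1+e^{-\beta r_j}\bigr)+\beta r_j\,\eta(y_j).\tag{2}$$

Now we average over $x$. For a nonnegative measurable function $f$, the substitution $r=3^{j-x}$ gives
$$\mathbb E\bigl[r_jf(r_j)\bigr]=\frac1{2\ln3}\int_{3^{j-2}}^{3^j}f(r)\,dr.$$
For indices $j$ of the same parity, the intervals $(3^{j-2},3^j)$ are disjoint. Hence, summing over the even indices only, or over the odd indices only,
$$\mathbb E\sum_jr_jf(r_j)\le\frac1{2\ln3}\int_0^\infty f(r)\,dr.\tag{3}$$

For the second term of (2), apply (3) to both parities with $f(r)=12\ln(1+e^{-\beta r})$. Here
$$\int_0^\infty f(r)\,dr=\frac{12}\beta\sum_{\ell\ge1}\frac{(-1)^{\ell+1}}{\ell^2}=\frac{\pi^2}\beta.$$
For the third term, use $f(r)=\beta\eta(p+r)$ for even $j$ and $f(r)=\beta\eta(p-r)$ for odd $j$. By Lemma 6, these two integrals sum to at most $\beta k$.

The expected logarithm of the weight is therefore at most
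$$J\ln(2n^2)+\frac1{2\ln3}\left(\frac{2\pi^2}\beta+\beta k\right)=J\ln(2n^2)+\gamma\sqrt k.$$
Some choice of $x$ does at least as well as the expectation. ∎

**Proof of Theorem 1(a).** Let
$$\Lambda=\bigl\lceil(2n^2)^J\,57.5^{\lceil\sqrt k\rceil}\bigr\rceil.$$
List all bracketings of weight at most $\Lambda$, and let $\mathcal F$ be the family of last sets of the complete ones. By Lemma 8, $\mathcal F$ contains every prefix of every cheap arrangement. Since $n\le5k+2$ and $J=O(\log(k+1))$, Lemma 7 bounds both $|\mathcal F|$ and the time to compute $\mathcal F$ by
$$57.5^{\sqrt k}\cdot2^{O(\log^2(k+1))}.\tag{4}$$

Store $\mathcal F$ in a trie. Form the acyclic digraph on $\mathcal F$ that has an arc of length $\partial(S')$ from $S$ to $S'$ whenever $S'$ arises from $S$ by adding one vertex. Paths from $\emptyset$ to $V$ correspond to arrangements all of whose prefixes are in $\mathcal F$. By (1), the length of such a path is the cost of its arrangement.

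Every cheap arrangement occurs as a path. So $\operatorname{ola}(G)\le m+k$ exactly when there is a path from $\emptyset$ to $V$ of length at most $m+k$, and in that case a shortest path gives an optimal arrangement. A shortest path can be found in time $|\mathcal F|\,n^{O(1)}$.

The bound (4), multiplied by any polynomial in $k$, is $O(58^{\sqrt k})$. Together with the reduction in Section 2, this proves the claim. ∎

## 4. Polynomial space

**Proof of Theorem 1(b).** Let $A\subsetneq B\subseteq V$ and $w=|B\setminus A|$. Define the *value* of an ordering $v_1,\dots,v_w$ of $B\setminus A$ to be $\sum_{i=1}^w\partial(A\cup\{v_1,\dots,v_i\})$. The following procedure $\mathrm{Order}(A,B)$ either returns such an ordering or fails.

1. If $w=1$, return the only ordering.
2. Otherwise, run through all $Z\subseteq B\setminus A$ with $|Z|\le2+3k/w$. Decode $Z$ by Lemma 5 into a set $S$ with $A\subseteq S\subseteq B$. If $w/4\le|S\setminus A|\le3w/4$, call $\mathrm{Order}(A,S)$ and $\mathrm{Order}(S,B)$. If both calls succeed, concatenate their results.
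3. Return a concatenation of least value, or fail if there is none.

*Correctness.* Fix a cheap arrangement. We claim that for $0\le i<j\le n$, the call $\mathrm{Order}(S(i),S(j))$ returns an ordering of value at most $\sum_{\ell=i+1}^j\partial(S(\ell))$.

We use induction on $w=j-i$. The case $w=1$ is clear. For $w\ge2$, the interval $[i+w/4,\,i+3w/4]$ contains at least $\lfloor w/2\rfloor\ge w/3$ integers. By Lemma 6, one of them, say $p$, has $\eta(p)\le3k/w$. So the procedure tries $S=S(p)$. Values add under concatenation, and the claim follows by induction.

By (1), $\mathrm{Order}(\emptyset,V)$ therefore returns an optimal arrangement whenever a cheap arrangement exists. We reject if it fails or returns an arrangement that is not cheap.

*Space.* The recursion has depth $O(\log n)$, and each call stores only its current candidate and the best ordering so far. The space is therefore polynomial.

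*Time.* Let $\nu(w)$ be the number of sets $Z$ in step 2, and put $y=w/\sqrt k$. If $y\le1$, then
$$\ln\nu(w)\le w=y\sqrt k.$$
If $y>1$, put $z=y^{-2}$. Then $\nu(w)\le z^{-(2+3k/w)}(1+z)^w$. Using $y\le n$ and $\ln y\le\sqrt y$, we get
$$\ln\nu(w)\le4\ln n+\sqrt k\,\frac{6\ln y+1}{y}\le4\ln n+\frac{7\sqrt k}{\sqrt y}.$$

Along a branch of the recursion, $y$ is multiplied by at most $3/4$ at each step. So the sum of $y$ over the calls with $y\le1$ is $O(1)$, and so is the sum of $y^{-1/2}$ over the calls with $y>1$. A call makes at most $2\nu(w)$ recursive calls, and the product of these numbers along any branch is
$$2^{O(\sqrt k+\log^2n)}=2^{O(\sqrt k)}.$$
By induction on depth, the number of leaves of a rooted tree is at most the largest product of the numbers of children along a branch. Hence there are $2^{O(\sqrt k)}$ calls. Each takes time $\nu(w)n^{O(1)}=2^{O(\sqrt k)}$ outside its recursive calls. ∎

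## 5. The reduction

This section proves Theorem 2.

### 5.1 The source problem

Consider a list of triples of variables, where a variable may be repeated within a triple. A 2-colouring of the variables is *proper* if no triple is monochromatic. The following lemma is standard.

**Lemma 9.** From a 3-CNF formula $\varphi$ with $s\ge1$ clauses, one can compute in polynomial time a positive even integer $t=O(\sqrt s)$ and a list $\Phi$ of exactly $13t^2$ triples with the following properties. Every variable occurs in $\Phi$ at most four times, counting repetitions, and $\Phi$ has a proper 2-colouring if and only if $\varphi$ is satisfiable.

*Proof.* By repeating literals, assume that every clause has exactly three. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the not-all-equal constraints $(\ell_1,\ell_2,y)$ and $(\neg y,\ell_3,z)$. Here $y$ is a new variable for this clause, and $z$ is a new variable common to all clauses. Solutions are closed under complementation, so we may take $z$ to be false. Then $y$ can be chosen to satisfy both constraints exactly when the clause is true.

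Next, replace each variable $x$ that has $o$ occurrences by variables $x_1,\dots,x_{2o}$. Add the triples $(x_i,x_i,x_{i+1})$ for $1\le i<2o$, which force the colours to alternate. Replace the $j$th occurrence of $x$ by $x_{2j}$ if it is positive, and by $x_{2j-1}$ if it is negated.

Now every variable occurs at most four times, and there are at most $14s$ triples. Let $t$ be the least positive even integer with $13t^2\ge14s$, and pad the list with triples of distinct new variables. ∎

### 5.2 The graph

Put
$$h=13t,\qquad a=4h,\qquad b=3a=12h.$$
The list $\Phi$ has $ht$ triples. Split it into lists $\Phi_1,\dots,\Phi_{t/2}$ of $2h$ triples each, and define $\Phi_{t+1-i}=\Phi_i$ for $1\le i\le t/2$. Let $u_1,\dots,u_N$ be the variables occurring in $\Phi$, numbered so that their numbers of occurrences in $\Phi$ satisfy $o_1\ge\dots\ge o_N$. Note that $N\le3ht$.

The graph $G$ is built as follows.

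- **Terminals.** For each variable $u_j$ there are two vertices $u_j^0$ and $u_j^1$.
- **Blocks.** For each $i\in\{1,\dots,t\}$, each triple of $\Phi_i$ and each $\epsilon\in\{0,1\}$, create a *trio* of three vertices, one for each entry of the triple. The $a$ trios created for $i$ form the *block* $Q_i$, which has $b$ vertices.
- **Terminal edges.** In a trio with index $\epsilon$, the vertex for an entry $u_j$ is joined to $u_j^\epsilon$.
- **Block edges.** Two vertices of the same block are joined if they lie in different trios.
- **Links.** For $1\le i<t$, the blocks $Q_i$ and $Q_{i+1}$ are joined by any $h$-regular simple bipartite graph, for example a circulant one. It has $hb$ edges.

The graph is simple and connected, and it has $n=bt+2N\le18ht=O(s)$ vertices. The terminal $u_j^\epsilon$ has degree $2o_j\le8$. Every block vertex is incident with exactly one terminal edge.

### 5.3 The shape of optimal arrangements

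**Lemma 10.** In every optimal arrangement of $G$, each block occupies consecutive positions.

*Proof.* Write $\operatorname{cost}(\alpha)=C(\alpha)+R(\alpha)$. Here $C$ is the sum of the distances $|\alpha(x)-\alpha(x')|$ over all pairs of vertices in a common block. The remainder $R$ is the total length of the links and terminal edges, minus the sum of the distances over all pairs in a common trio.

Each vertex occurs in at most $\Delta=2h+3$ terms of $R$. So swapping two vertices in consecutive positions changes $R$ by at most $2\Delta$.

Partition the vertices into *groups*, namely the blocks and the single terminals. Fix an arrangement $\alpha$. For distinct groups $P,P'$, let $\mu(P,P')$ count the pairs $(\{x,x'\},y)$ such that $x,x'\in P$, $y\in P'$, and $y$ lies between $x$ and $x'$. This number is zero unless $P$ is a block. Let $\mu$ be the sum of $\mu(P,P')$ over all ordered pairs of distinct groups.

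The pairwise distances among $b$ consecutive positions sum to $\binom{b+1}3$, so
$$C(\alpha)=t\binom{b+1}3+\mu.$$
Suppose that some block is not consecutive, so that $\mu>0$. We show that $\alpha$ is not optimal.

Choose a representative of each group uniformly and independently at random, and write $x^*$ for the representative of the group of $x$. Let $\alpha'$ list the groups one after another, in the order in which their representatives appear in $\alpha$, keeping the order within each group. Then $C(\alpha')=C(\alpha)-\mu$.

Suppose that $x\in P$ and $y\in P'$ are ordered differently by $\alpha$ and $\alpha'$. Then the pairs $(x,y)$ and $(x^*,y^*)$ have different relative orders in $\alpha$. Comparing both with $(x^*,y)$ shows that one of the following holds in $\alpha$:

- (i) $y$ lies between $x$ and $x^*$;
- (ii) $x^*$ lies between $y$ and $y^*$.

The expected numbers of pairs $(x,y)\in P\times P'$ satisfying (i) and (ii) are, respectively,
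$$\frac{2\mu(P,P')}{|P|}=\frac{2\mu(P,P')}b\qquad\text{and}\qquad|P|\cdot\frac{2\mu(P',P)}{|P|\,|P'|}=\frac{2\mu(P',P)}b.$$
Summing over unordered pairs of groups, the expected number of vertex pairs ordered differently by $\alpha$ and $\alpha'$ is at most $2\mu/b$.

So for some choice of representatives, $\alpha'$ arises from $\alpha$ by at most $2\mu/b$ swaps of consecutive vertices. Since $4\Delta=8h+12<b$, we get
$$\operatorname{cost}(\alpha')\le\operatorname{cost}(\alpha)-\mu+\frac{4\Delta\mu}b<\operatorname{cost}(\alpha).\qquad∎$$

Call an arrangement *tidy* if it lists some of the terminals, then the blocks $Q_1,\dots,Q_t$ in this order, and then the remaining terminals.

**Lemma 11.** Every optimal arrangement of $G$ is tidy, or its reverse is tidy.

*Proof.* By Lemma 10, each block is consecutive. Suppose that a terminal $u$ has blocks on both sides. Then $Q_i$ and $Q_{i+1}$ lie on opposite sides of $u$ for some $i$, so at least $hb=156ht$ links pass over $u$.

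Move $u$ to the first position. Each of these links becomes shorter by 1. The edges at $u$ grow by at most $8n\le144ht$ in total, and no other edge grows. This contradicts optimality. Hence the blocks together occupy an interval.

Let $\sigma(i)$ be the rank of $Q_i$ among the blocks, counted from the left. By regularity, the links between $Q_i$ and $Q_{i+1}$ have total length
$$h\,\Bigl|\sum_{v\in Q_{i+1}}\alpha(v)-\sum_{v\in Q_i}\alpha(v)\Bigr|=hb^2\,|\sigma(i+1)-\sigma(i)|.\tag{5}$$
For $1\le j<t$, put $P_j=\{i:\sigma(i)\le j\}$. Let $\ell_j\ge1$ be the number of indices $i\in\{1,\dots,t-1\}$ such that exactly one of $i,i+1$ is in $P_j$. By (5), all links together have length $hb^2\sum_j\ell_j$.

If $\ell_j=1$, then $P_j$ is a nonempty proper initial or final segment of $\{1,\dots,t\}$. The sets $P_j$ are nested, so initial and final segments cannot both occur. Reversing the arrangement replaces these sets by their complements. We may therefore assume that $P_j=\{1,\dots,j\}$ whenever $\ell_j=1$.

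Let $q$ be the number of indices $j$ with $\ell_j\ge2$. Then
$$\sum_{i=1}^t|\sigma(i)-i|=\sum_{j=1}^{t-1}\bigl|P_j\,\triangle\,\{1,\dots,j\}\bigr|\le tq.$$
Put the blocks into the order $Q_1,\dots,Q_t$, keeping their internal orders and the positions of the terminals. Block edges keep their lengths, and the total length of the links falls by at least $hb^2q$. Each of the $b$ vertices of $Q_i$ moves by $b|\sigma(i)-i|$, so the total length of the terminal edges rises by at most $b^2tq$. Since $h>t$, optimality forces $q=0$. Thus $\sigma$ is the identity. ∎

### 5.4 The cost of tidy arrangements

Define
$$K=hb^2(t-1)+t\left[\binom{b+1}3-4a^2\right]+4\sum_{j=1}^Nj\,o_j+\binom t2b^2+2t\binom{b/2}2.$$
All five terms are nonnegative and $O(t^4)$, so $K=O(s^2)$. Also $|E(G)|\le tb^2\le K$. In view of Lemmas 9 and 11, the next lemma completes the proof of Theorem 2.

**Lemma 12.** $G$ has a tidy arrangement of cost at most $K$ if and only if $\Phi$ has a proper 2-colouring.

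*Proof.* Consider a tidy arrangement, and number the positions inside each block by $1,\dots,b$. Call a block vertex *left* or *right* according to the side of the blocks on which its terminal lies. We bound the cost from below by the five terms of $K$.

*Links.* By (5), their total length is exactly $hb^2(t-1)$.

*Block edges.* A trio at positions $p<p'<p''$ has three non-adjacent pairs, whose distances sum to $2(p''-p)$. Over the $a$ trios of a block, the sum of the $p''$ is at most the sum of the last $a$ positions, and the sum of the $p$ is at least the sum of the first $a$ positions. So $\sum(p''-p)\le2a^2$. The block edges of each block thus have total length at least $\binom{b+1}3-4a^2$. Equality holds in all blocks exactly when:

> **(A)** Every trio has one vertex in each third of its block.

*Terminal edges.* Let the *depth* $\delta(u)\ge1$ of a terminal $u$ be its distance from the interval occupied by the blocks. An edge from $u$ to position $p$ of $Q_i$ has length
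$$\begin{cases}\delta(u)+(i-1)b+(p-1)&\text{if $u$ is on the left,}\\ \delta(u)+(t-i)b+(b-p)&\text{if $u$ is on the right.}\end{cases}$$
We add up the three summands separately.

The first summands total $\sum_j2o_j\bigl(\delta(u_j^0)+\delta(u_j^1)\bigr)$. Each depth is used at most twice, so the sorted sequence of depths is termwise at least $1,1,2,2,\dots,N,N$. By the rearrangement inequality, the total is at least $4\sum_jj\,o_j$. Equality holds if $u_j^0$ and $u_j^1$ both have depth $j$ for all $j$.

Every terminal has equally many neighbours in $Q_i$ and in $Q_{t+1-i}$. So the second summands have average $(t-1)b/2$ over the $bt$ terminal edges, and their total is exactly $\binom t2b^2$.

The third summand is at least $\min\{p-1,b-p\}$. So the third summands total at least $2t\binom{b/2}2$. Since $b$ is even, equality holds exactly when:

> **(B)** In every block, the first half consists of left vertices and the second half of right vertices.

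Thus every tidy arrangement has cost at least $K$.

If the cost equals $K$, then (A) and (B) hold. Every trio then contains both a left and a right vertex. Colouring each variable $u_j$ by the side of $u_j^0$ gives a proper 2-colouring of $\Phi$.

Conversely, take a proper 2-colouring with the colours "left" and "right". Put $u_j^0$ on the side given by the colour of $u_j$ and put $u_j^1$ on the other side, both at depth $j$. Every trio then contains both a left and a right vertex. The two trios of a triple in a block are complementary, so each block has exactly $b/2$ left vertices.

In each block, put one left vertex of every trio in the first third, and one right vertex of every trio in the last third. Fill the middle third with the remaining $a/2$ left vertices, followed by the remaining $a/2$ right vertices. Then (A) and (B) hold, and the cost is exactly $K$. ∎

## 6. Consequences

**Proof of Corollary 3.** Let $(G,K)$ be the instance that Theorem 2 produces from a formula with $s$ clauses. Put $m=|E(G)|$ and $k=K-m$, so that $0\le k=O(s^2)$.

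For part 1, we may assume $\varepsilon<1/2$. An algorithm with the stated running time would decide the formula in time $2^{O(s^{1-2\varepsilon})}$, contrary to SH.

For part 2 with $c>2$, let $\ell$ be the least positive integer with $\ell^c\ge K$ and $2^\ell\ge4\ell^c$. Then $\ell=O(s^{2/c})$. Add $\lfloor\ell^c\rfloor-k$ disjoint triangles to $G$. Each raises $\operatorname{ola}^+$ by exactly 1, and the resulting graph has at most $4\ell^c\le2^\ell$ edges. Add a disjoint path to obtain a graph $H$ with exactly $2^\ell$ edges. Then
$$\operatorname{ola}^+(H)\le\lceil\log_2|E(H)|\rceil^c\iff\operatorname{ola}^+(G)\le k.$$
A polynomial-time algorithm applied to $H$ would decide the formula in time $2^{O(s^{2/c})}$, again contrary to SH.

For part 2 with $c\le2$, apply Theorem 1(a) to the input graph with parameter $\lceil\log_2m\rceil^2$, where $m$ now denotes its number of edges. This either computes an optimal arrangement or shows that the answer is no. Since $\log_258<5.86$, it takes time $O(n+m^{5.86})$. ∎

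**What remains open.** We do not claim that the base 58 is optimal, and SH does not exclude saving a factor $k^{o(1)}$ in the exponent. Such a saving cannot come from listing all prefixes of cheap arrangements. Indeed, the star $K_{1,2r}$ has $\operatorname{ola}^+=r(r-1)$, and each of its $\binom{2r}r$ sets of $r$ leaves is a prefix of an optimal arrangement. Together with Lemmas 7 and 8, this shows that the largest possible number of prefixes of cheap arrangements, over connected graphs with at most $5k+2$ vertices, is $2^{\Theta(\sqrt k)}$.
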